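\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\I}{\textup{i}}
\newcommand{\re}[1]{\langle #1\rangle}

\begin{document}

\title[Complex hypergeometric transformations from Wronskians]
{Complex hypergeometric transformations\\ on root systems from Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the two transformation formulas for complex hypergeometric
integrals on the root systems $A_n$ and $C_n$ that were conjectured by Derkachov and Manashov
and derived by Sarkissian and Spiridonov as limits of elliptic identities.
The $A_n$ formula is Jacobi's identity for complementary minors of a Wronskian matrix of the
ordinary hypergeometric equation, taken at the singular point. The $C_n$ formula comes from the
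odd block of the $A_n$ moment matrix. No elliptic, hyperbolic or basic hypergeometric functions
and no multiple summation formulas are needed. The balanced type I transformations follow as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hypergeometric functions over the field of complex numbers go back to Gelfand, Graev and
Vilenkin \cite{GGV}. In the Mellin--Barnes form they are bilateral sums of contour integrals,
and multiple integrals of this kind occur in the theory of $SL(2,\CC)$ spin chains.
Derkachov and Manashov \cite{DM} evaluated the complex analogues of two integrals of
Gustafson \cite{Gus}. They also conjectured two more general identities, formulas (6.6) and (6.7)
of \cite{DM}, which connect integrals of different dimensions.

Sarkissian and Spiridonov proved both conjectures in \cite[Section 7]{SS}. Their argument starts from
Rains' transformation of elliptic hypergeometric integrals \cite{Rtrans} and its hyperbolic
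limit \cite{Rlim}. Some parameters are then sent to infinity, and finally one takes the singular
limit of the quasiperiods studied in \cite{SSend}.

In this paper the two identities are proved without leaving the complex level. The tools are
Stirling's formula, residues, Liouville's theorem and standard identities for determinants.
In Section 2 a hypergeometric argument $z$ is inserted into the $A_n$ integral, which turns it into a
minor of a Wronskian matrix. The $A_n$ conjecture is the case $z\to1$ of Jacobi's identity for such
minors (Section 3). The $C_n$ conjecture is deduced from it in Sections 4 and 5.
Section 6 is not needed for the conjectures. It shows that the balanced type I transformations
of \cite[Section 6]{SS} come out of the same computation.

Several ingredients are known. The determinantal form of type I integrals is used in
\cite{Rtrans,RS,DM}, and the proof of the elliptic transformation by Rains and Spiridonov \cite{RS}
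is the closest in spirit to ours. The factorization of the sum of residues is due to Ismagilov,
see \cite{Ner,DM}. The identity of Section 2 is known in physics as the Seiberg-like duality of
two-sphere partition functions \cite{BPZ,GLF}; for the underlying series it is a form of
Kajihara's Euler transformation \cite{Kaj}. We derive it from the classical duality relations for
hypergeometric series, see \cite{BJ,FKY}. What we add is the passage to the singular point and the
deduction of the $C_n$ identity from the $A_n$ one. All of the results just mentioned that we need are proved below.

Let us fix the notation. We work with pairs $u=(u|u')\in\CC^2$ whose discrete part $u-u'$ is an
integer or a half-integer. Analyticity always refers to $u+u'$, with the discrete part fixed.
A number $c$ is identified with $(c|c)$, and $e=(1|0)$, $e'=(0|1)$. We put
$\re{u}=\frac12\mathrm{Re}(u+u')$, $u^*=-u'$ and, for $u-u'\in\Z$,
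$$
\G(u)=\frac{\Gamma(u)}{\Gamma(1-u')},\qquad [z]^u=z^u\bar z^{u'},\qquad\text{so that}\quad
[-1]^u=(-1)^{u-u'}.
$$
In ordinary algebraic expressions a letter stands for the first component of the pair. A prime on
such an expression means that first components are replaced by second ones, and $z$ by $\bar z$.
As usual, $\G(a\pm u)=\G(a+u)\G(a-u)$. The standard properties of Euler's gamma function give
\begin{gather}
\G(u+e)=u\,\G(u),\qquad \G(u+e')=-u'\,\G(u),\qquad \G(u'|u)=[-1]^u\G(u),\label{shift}\\
\G(u)\G(1-u)=[-1]^u,\qquad \G(u)\G(-u)=-\frac{[-1]^u}{uu'}.\label{refl}
\end{gather}
The poles of $\G(u)$ are simple and lie at $(-p|-p')$, and its zeros lie at $(1+p|1+p')$,
where $p,p'\in\Z_{\ge0}$. By Stirling's formula,
\begin{equation}\label{stir}
\G(a+u)\G(b-u)=[-1]^{b-u}[u]^{a+b-1}\big(1+O(|u|^{-1})\big)
\end{equation}
as $|u|\to\infty$ with $\re u$ bounded, locally uniformly in $a$ and $b$. Also,
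\begin{equation}\label{size}
|\G(u)|\asymp(1+|u|)^{2\re u-1}
\end{equation}
uniformly for $\re u$ in a compact subset of $(0,1)$.

The integration measure is
$$
\int Du=\frac1{4\pi}\sum_{k\in\Z+\nu}\int_\R d\lambda,\qquad
u=\big(\tfrac{k+\I\lambda}2\big|\tfrac{-k+\I\lambda}2\big),\qquad \nu\in\{0,\tfrac12\}.
$$
On this contour $u^*=\bar u$. The discrete parts of the parameters $a_\ell,b_\ell$ below
lie in $\Z+\nu$. A hat always denotes the substitution
$$
a_\ell\to\hat a_\ell=\tfrac12-a_\ell,\qquad b_\ell\to\hat b_\ell=\tfrac12-b_\ell .
$$
Let $\Delta(x)=\prod_{j<k}(x_k-x_j)$, and let $n,m\ge0$ be integers. Zero-dimensional integrals
are equal to $1$.

For the root system $A_n$ we take $\nu=0$ and define
\begin{gather*}
w(u)=[-1]^{ru}\prod_{\ell=1}^r\G(a_\ell+u)\G(b_\ell-u),\qquad
\sigma=\sum_{\ell=1}^r(a_\ell+b_\ell),\\
I_n(a,b)=\frac1{n!}\int\Delta(u)\Delta(u^*)\prod_{j=1}^nw(u_j)Du_j,\qquad
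\Pi(a,b)=\prod_{k,\ell=1}^r\G(a_k+b_\ell).
\end{gather*}
The first identity to be proved is
\begin{equation}\label{A}
I_n(a,b)=[-1]^{m\sigma}\,\frac{\Pi(a,b)}{\G(\sigma-m)}\,I_m(\hat a,\hat b),\qquad r=n+m+1.
\end{equation}
For the root system $C_n$ both values of $\nu$ are allowed, and we define
\begin{gather*}
h(u)=\prod_{\ell=1}^r\G(a_\ell\pm u),\qquad d\mu(u)=2uu^*h(u)Du,\qquad \sigma=\sum_{\ell=1}^ra_\ell,\\
J_n(a)=\frac1{n!}\int\Delta(u^2)\Delta(u'^2)\prod_{j=1}^nd\mu(u_j),\qquad
\Pi(a)=\prod_{1\le k<\ell\le r}\G(a_k+a_\ell).
\end{gather*}
The second identity is
\begin{equation}\label{C}
J_n(a)=(-1)^{\nu N(N+1)}\,\frac{\Pi(a)}{\G(\sigma-m)}\,J_m(\hat a),\qquad N=n+m,\quad r=2N+2.
\end{equation}
We prove \eqref{A} and \eqref{C} for arbitrary discrete parts, under the conditions
\begin{equation}\label{cond}
0<\re{a_\ell},\re{b_\ell}<\tfrac12,\qquad m<\re\sigma<m+1 .
\end{equation}

These are the identities of \cite{SS} in their full range. To see this, replace our $u_j,a_\ell,b_\ell$
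by $\frac12(m_j+\I x_j)$, $\frac12(N_\ell+\I a_\ell)$, $\frac12(M_\ell+\I b_\ell)$, and change the sign of the
integration variables on the right of \eqref{A}. Identity \eqref{A} has no separate half-integer
case, since the translation
\begin{equation}\label{transl}
u\to u+\delta,\qquad a_\ell\to a_\ell-\delta,\qquad b_\ell\to b_\ell+\delta,\qquad
\delta=(\tfrac14|-\tfrac14),
\end{equation}
with $u\to u-\delta$ on the right-hand side, changes neither the gamma functions nor the
Vandermonde products.\footnote{The sign $[-1]^{m\sigma}$ is printed in \cite{SS} as
$e^{\I\pi m\sum(N_\ell-M_\ell)}$. For $\nu=0$ this is the same. For $\nu=\frac12$ the translation shows
that it should be read with $N_\ell+M_\ell$.}
In particular, for even $r$, when $w$ has no sign factor, \eqref{A} holds as it stands for $\nu=\frac12$.

We shall use Andr\'eief's identity
$$
\frac1{n!}\int\det\big(f_i(x_k)\big)\det\big(g_j(y_k)\big)\prod_{k=1}^nd\omega(x_k,y_k)
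=\det\Big(\int f_i(x)g_j(y)\,d\omega\Big),
$$
which follows by expanding the determinants. Its special case is
\begin{equation}\label{Z}
Z_n[\omega]:=\frac1{n!}\int\Delta(x)\Delta(y)\prod_{k=1}^nd\omega(x_k,y_k)
=\det\Big(\int x^iy^j\,d\omega\Big)_{i,j=0}^{n-1}.
\end{equation}
Thus $I_n$ is a determinant of moments with $(x,y)=(u,u^*)$, and $J_n$ is one with $(x,y)=(u^2,u'^2)$.
By \eqref{stir} the integrands of these moments are $O(|u|^{2\re\sigma-2m-4})$ and
$O(|u|^{4\re\sigma-4m-6})$, respectively. So the left-hand sides of \eqref{A} and \eqref{C} converge absolutely
for $\re\sigma<m+1$. Since $\hat\sigma=n+m+1-\sigma$, the right-hand sides converge for $\re\sigma>m$.

If the first condition in \eqref{cond} is dropped, the contours are deformed in the usual way, so as to
separate the poles of $\G(a_\ell+u)$ from those of $\G(b_\ell-u)$; in the $C_n$ case $b=a$.
Only finitely many values of $k$ are affected. Both sides are then holomorphic in the strip
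$m<\re\sigma<m+1$, away from the hyperplanes $a_k+b_\ell\in\Z$. This set is connected. Therefore
\emph{it suffices to prove each identity on a nonempty open subset of the strip, for every choice of the
discrete parts}.

\section{Wronskians of complex hypergeometric functions}

Let $r\ge1$ be arbitrary, $\nu=0$, $0<\re{a_\ell},\re{b_\ell}<\frac12$, and $a_k-a_\ell\notin\Z$
for $k\neq\ell$. Put $\alpha=\sum_\ell a_\ell$. On the contour the functions $[z]^{-u}$ are the unitary characters of
$\CC^\times$, and $w$ grows at most polynomially. So the Fourier transform
$$
G(z)=\int w(u)[z]^{-u}Du
$$
is a distribution on $\CC^\times$. We shall see that it is smooth for $0<|z|<1$. With
$\theta=z\partial_z$ and $\bar\theta=\bar z\partial_{\bar z}$, define there
\begin{equation}\label{tau}
\tau_n(z)=\det\Big(\int u^i(u^*)^jw(u)[z]^{-u}Du\Big)_{i,j=0}^{n-1}
=(-1)^{\binom n2}\det\big(\theta^i\bar\theta^jG\big)_{i,j=0}^{n-1}.
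\end{equation}
The result of this section is that, for $n+\hat n=r$ and $0<|z|<1$,
\begin{equation}\label{tw}
\tau_n(z)=[-1]^{\hat n\sigma}\,\Pi(a,b)\,[-z]^\alpha\,|z|^{-\hat n}\,[1-z]^{\hat n-\sigma}\,\hat\tau_{\hat n}(z).
\end{equation}

First we expand $G$. By \eqref{shift},
\begin{equation}\label{rec}
\frac{w(u-e)}{w(u)}=\prod_{\ell=1}^r\frac{b_\ell-u}{1-a_\ell-u},\qquad
\frac{w(u-e')}{w(u)}=\prod_{\ell=1}^r\frac{b'_\ell-u'}{1-a'_\ell-u'}.
\end{equation}
The poles of $w$ with $\re u\le0$ are the points $-a_k-(p|p')$, $p,p'\ge0$. By \eqref{rec} the residues
in the variable $\frac12(u+u')$ are $S_k\gamma_{k,p}\gamma'_{k,p'}$, where
$$
S_k=[-1]^{ra_k}\prod_{\ell}\G(a_k+b_\ell)\prod_{\ell\ne k}\G(a_\ell-a_k),\qquad
\gamma_{k,p}=\prod_{\ell}\frac{(a_k+b_\ell)_p}{(1+a_k-a_\ell)_p}.
$$
Moving the contour to the left, we get
\begin{equation}\label{exp}
G(z)=\sum_{k=1}^rS_kf_k(z)f'_k(\bar z),\qquad f_k(z)=\sum_{p\ge0}\gamma_{k,p}z^{a_k+p},\qquad 0<|z|<1.
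\end{equation}
To justify this, pair $G$ with a test function $\phi$ supported in $0<|z|\le\varrho<1$, and move the contour
to $\re u=-T$, where $T$ is a positive integer. For $u$ on the original contour, integration by parts gives
$$
\int\phi(z)[z]^{T-u}\frac{d^2z}{|z|^2}=O\big(\varrho^{2T}(1+|u|)^{-L}\big)\qquad\text{for every }L.
$$
Next, $w(u-T)/w(u)$ is the product of the factors $1+\frac{a_\ell+b_\ell-1}{1-a_\ell-u+p}$, $0\le p<T$, and of their primed
versions. The real parts of the denominators increase in unit steps and stay away from zero, because
$\mathrm{Re}(a_\ell+u)\in\re{a_\ell}+\frac12\Z$. Hence this product is $O(T^{C})$ for some $C$, uniformly in $u$.
So the integral over the shifted contour tends to zero as $T\to\infty$.

Introduce the $r\times r$ matrices $F=(\theta^if_k)$, $S=\mathrm{diag}(S_k)$ and
$M=(\theta^i\bar\theta^jG)$, where $0\le i,j<r$. Then \eqref{exp} says that $M=FSF'^{\,t}$.
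The series $f_k$ solve the hypergeometric equation
$\prod_\ell(\theta-a_\ell)f=z\prod_\ell(\theta+b_\ell)f$. Abel's formula for the Wronskian reads
$\theta\log\det F=\alpha+\sigma z/(1-z)$, and the behaviour at $z=0$ gives
$\det F=\Delta(a)z^\alpha(1-z)^{-\sigma}$. By \eqref{refl},
$$
\det S=(-1)^{\binom r2}[-1]^\alpha\,\frac{\Pi(a,b)}{\Delta(a)\Delta(a')}.
$$
Therefore
\begin{equation}\label{top}
\tau_r(z)=\Pi(a,b)\,[-z]^\alpha[1-z]^{-\sigma}\ne0 .
\end{equation}

Now we invert $M$. Put $\pi_k=\prod_{\ell\ne k}(a_k-a_\ell)$ and
$B=F\,\mathrm{diag}(\pi_k^{-1})\hat F^{\,t}$. For an integer $s\ge0$ consider the rational function
$$
R(t)=t^i\big(s+\tfrac12-t\big)^j\prod_{\ell=1}^r\frac{(t+b_\ell-s)_s}{(t-a_\ell-s)_{s+1}}.
$$
Its poles are $t=a_k+p$ with $p+q=s$, $p,q\ge0$, and the residues are
$$
\pi_k^{-1}\gamma_{k,p}\hat\gamma_{k,q}(a_k+p)^i(\hat a_k+q)^j.
$$
Their sum is the coefficient of $z^{s+1/2}$ in $B_{ij}$. Since $R(t)\sim(-1)^jt^{i+j-r}$ at infinity,
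\begin{equation}\label{B}
B_{ij}=0\quad(i+j<r-1),\qquad B_{ij}=\frac{(-1)^jz^{1/2}}{1-z}\quad(i+j=r-1).
\end{equation}
By \eqref{refl}, the product $S_k\hat S_k\pi_k\pi'_k=(-1)^{r-1}[-1]^\sigma$ does not depend on $k$.
Substituting $\hat F=B^t(F^{-1})^t\mathrm{diag}(\pi_k)$ into $\hat M=\hat F\hat S\hat F'^{\,t}$, we find
$$
\hat M=(-1)^{r-1}[-1]^\sigma\,B^t(M^{-1})^tB'.
$$

Take the leading principal minor of size $\hat n$. By \eqref{B}, the first $\hat n$ columns of $B$ are
supported in the last $\hat n$ rows, where they form an antitriangular block. The minor of $M^{-1}$ in the last $\hat n$ rows and
columns equals, by Jacobi's identity, the leading minor of $M$ of size $n$ divided by $\det M$.
The number $\binom n2+\binom{\hat n}2+\binom r2+(r-1)\hat n$ is even, so
$$
\hat\tau_{\hat n}=[-1]^{\hat n\sigma}\Big(\frac{|z|}{|1-z|^2}\Big)^{\hat n}\,\frac{\tau_n}{\tau_r}.
$$
Together with \eqref{top} this proves \eqref{tw}.

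\section{Transformation rule for the root system $A_n$}

We prove \eqref{A} by letting $z\to1^-$ in \eqref{tw} with $\hat n=m+1$. We keep the assumptions of Section 2 and
may suppose that
$$
m+\tfrac12<\re\sigma<m+1 .
$$
All entries of the determinant $\tau_n$ are Fourier transforms of integrable functions, so
$\tau_n(z)\to I_n(a,b)$.

The entries of $\hat\tau_{m+1}$ are the Fourier transforms of $u^i(u^*)^j\hat w(u)=O(|u|^{i+j-2\re\sigma})$,
$0\le i,j\le m$. They too are continuous at $z=1$, except for the corner entry $i=j=m$. For this one \eqref{stir} gives
$$
|u|^{2m}\hat w(u)=[-1]^{\sigma-\alpha}[u]^{m-\sigma}\big(1+O(|u|^{-1})\big).
$$
Choose pairs $c,d$ with $c+d=m+1-\sigma$, $c-c'=\alpha-\alpha'$ and $\re c,\re d>0$.
The weight $[-1]^u\G(c+u)\G(d-u)$ has the same leading asymptotics. The difference of the two functions is
$O(|u|^{2m-2\re\sigma-1})$, hence integrable. By \eqref{top} with $r=1$, the corner entry is therefore
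$$
\G(m+1-\sigma)\,[-z]^c[1-z]^{\sigma-m-1}+O(1).
$$
Its cofactor tends to $I_m(\hat a,\hat b)$, and $[1-z]^{m+1-\sigma}\to0$. Consequently
$$
[1-z]^{m+1-\sigma}\hat\tau_{m+1}(z)\to[-1]^\alpha\,\G(m+1-\sigma)\,I_m(\hat a,\hat b).
$$
Since $\G(m+1-\sigma)=[-1]^\sigma/\G(\sigma-m)$, the limit of \eqref{tw} is \eqref{A}.

\section{The $C_n$ complex beta integral}

From now on $r=2N+2$ and $N\ge1$; for $N=0$ identity \eqref{C} is trivial. The case $m=0$ of \eqref{C} was
obtained in \cite{DM} from Gustafson's multiple bilateral sum. We use instead a first-order recurrence, as in
\cite{RS}, and the argument of Wielandt's characterization of the gamma function \cite{Rem}.
The function
\begin{equation}\label{rho}
\rho(a)=J_N(a)\,\frac{\G(\sigma)}{\Pi(a)}
\end{equation}
is holomorphic in the domain $\re{a_\ell}>0$, $\re\sigma<1$. We show that \emph{$\rho$ is a real constant of sign
$(-1)^{\nu N(N+1)}$, depending only on $N$ and $\nu$}. The equality $\rho^2=1$ will come out of the next section.

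Put
$$
P(t)=\prod_{\ell=1}^r(t+a_\ell),\qquad p_i=\frac{P(a_i)}{2a_i}=\prod_{\ell\ne i}(a_i+a_\ell).
$$
Let $\re\sigma<\frac14$ and $0\le j<N$. Then
\begin{equation}\label{odd}
\int u'^{\,2j+1}P(u)h(u)Du=0 .
\end{equation}
Indeed, the integrand is $O(|u|^{4\re\sigma-3})$. In the variable $v=u+\frac12e$ it equals
$v'^{\,2j+1}\prod_\ell\G(a_\ell+\frac12e\pm v)$, which is odd and has no poles for $|\re v|\le\frac14$.
So the contour can be moved from $\re v=\frac14$ to $\re v=0$, where the integral vanishes by symmetry.

For generic parameters write $P(u)-P(-u)=2\sigma u\,Q(u^2)$, with $Q$ monic of degree $N$. As $h$ is even, \eqref{odd} says that
$\int Q(x)y^jd\mu=0$ for $j<N$, where $(x,y)=(u^2,u'^2)$.
The shift $a_1\to a_1+e$ multiplies $\mu$ by $a_1^2-x$. Hence it multiplies the moment matrix in \eqref{Z}
by the matrix of multiplication by $a_1^2-x$ in $\CC[x]/(Q)$, whose determinant is
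$$
Q(a_1^2)=\frac{p_1}{\sigma}.
$$
By \eqref{shift}, $\Pi(a)/\G(\sigma)$ acquires the same factor. In the same way, the shift $a_1\to a_1+e'$ multiplies both
functions by $p'_1/\sigma'$. Thus $\rho$ is invariant under both shifts for $\re\sigma<\frac14$, and by analyticity
for $\re\sigma<\frac12$.

Fix $a_2,\dots,a_r$ with $s=\sum_{\ell\ge2}\re{a_\ell}<\frac14$. For $t\in\CC$ let $\varphi(t)$ be the value
of $\rho$ at $a_1=(t|t-k)$, where $k\in\Z+\nu$ is chosen so that $0<\re{a_1}<1-s$.
By the invariance under $e'$, the choice of $k$ does not matter, so $\varphi$ is entire.
By the invariance under $e$, it has period $1$. We can always take $\frac18\le\re{a_1}\le\frac58$, and then \eqref{size} gives
$$
|\G(a_1+u)|,\ |\G(a_1-u)|\le C(1+|t|)(1+|u|)^{2\re{a_1}-1}.
$$
So all the moments grow at most polynomially in $t$, and by \eqref{size} so does $\G(\sigma)/\Pi(a)$.
By Liouville's theorem $\varphi$ is a polynomial. Being periodic, it is constant.
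Hence $\rho$ depends neither on the continuous nor on the discrete part of $a_1$. By symmetry and analyticity it is a
constant.

To find its sign, take $N+1$ parameters equal to $c=(\epsilon+\frac\nu2|\epsilon-\frac\nu2)$ and the other
$N+1$ equal to $\tilde c=(c'|c)$, with small $\epsilon>0$. On the contour, \eqref{shift} gives
$\overline{\G(c+u)}=[-1]^{c+u}\G(\tilde c-u)$. So $h$ has the constant sign $(-1)^{2\nu(N+1)}$, and $J_N>0$.
Also $\G(\sigma)>0$, $\G(c+\tilde c)>0$, and $\G(2c)\G(2\tilde c)$ has the sign $(-1)^{2\nu}$.
Therefore $\Pi(a)$ and $\rho$ have the sign $(-1)^{\nu N(N+1)}$.

\section{Transformation rule for the root system $C_n$}

For an even weight the moment matrix splits into an even and an odd block. This is the mechanism behind the
classical factorization of unitary matrix integrals into orthogonal and symplectic ones, see e.g.\ \cite{GT}.
We use it to extract \eqref{C} from the cases $m=0$ and $m=1$ of \eqref{A}.

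We need a standard formula for averages of characteristic polynomials, cf.\ \cite{AV}.
Let $\omega$ be a measure whose moment matrix $W$ of size $L$ is invertible, and put
$K(s,t)=\sum_{i,j=0}^{L-1}(W^{-1})_{ji}s^it^j$. Then for $m\le L$
\begin{equation}\label{CD}
\Delta(s)\Delta(t)\,Z_{L-m}\Big[\prod_{i=1}^m(s_i-x)(t_i-y)\,\omega\Big]
=Z_L[\omega]\,\det\big(K(s_i,t_j)\big)_{i,j=1}^m .
\end{equation}
To prove it, add to $\omega$ point masses $\xi_i$ at $(s_i,t_i)$. The determinant in \eqref{Z} is multiplied by
$\det(\delta_{ij}+\xi_iK(s_i,t_j))$. Comparing the coefficients of $\xi_1\cdots\xi_m$ on the two sides of \eqref{Z} gives \eqref{CD}.

Let $a$ be generic, with $\re{a_\ell}>0$ and $\re\sigma<\frac12$, where $\sigma=\sum_\ell a_\ell$.
Denote by $K^A$ the kernel of the measure $h(u)Du$, with $(x,y)=(u,u^*)$ and $L=2N+1$.
Denote by $K^C$ the kernel of $\mu$, with $(x,y)=(u^2,u'^2)$ and $L=N$.
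Since $r$ is even, $h$ is the weight $w$ with $b=a$, for either value of $\nu$.
By \eqref{A} with $m=0$, the first moment matrix has determinant $\Pi(a,a)/\G(2\sigma)\ne0$.
Its entries $W_{ij}$ vanish when $i+j$ is odd, and the moment matrix of $\mu$ is $(2W_{2i+1,2j+1})$.
So both kernels exist, and
\begin{equation}\label{fold}
K^A(s,t)-K^A(-s,t)=4st\,K^C(s^2,t^2).
\end{equation}

We compute $K^A(\pm a_i,-a'_j)$ from \eqref{CD} with $m=1$. The factor $a_i-u$ is absorbed by the shift $b_i\to b_i+e$, the factor
$a_i+u$ by $a_i\to a_i+e$, and the factor $-a'_j-u^*$ by $b_j\to b_j+e'$. An overall sign of the weight is irrelevant, as there are $2N$
integrations. We obtain an integral $I_{2N}$ with the sum of parameters $2\sigma+1$, and apply \eqref{A} with $m=1$ to it.
The shifts multiply $\Pi(a,a)$ by $P(a_i)P'(a'_j)$, and $[-1]^{2\sigma+1}=1$. With $c_i=a_i+\frac12$ the result is
$$
K^A(\pm a_i,-a'_j)=-P(a_i)P'(a'_j)\int\frac{\hat h(u)Du}{(c_i\pm u)(c'_j+u')}.
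$$
Here and below the contour is deformed as explained in Section 1, each denominator being regarded as a part of
the shifted gamma function. Substitute this into \eqref{fold} and use the symmetry $u\to-u$:
\begin{equation}\label{KC}
K^C(a_i^2,a_j'^2)=-p_ip'_j\int\frac{d\hat\mu(u)}{(c_i^2-u^2)(c_j'^2-u'^2)}.
\end{equation}

Now let $n+m=N$ and $a^+=(a_1+1,\dots,a_m+1,a_{m+1},\dots,a_r)$. The passage from $a$ to $a^+$
multiplies $\mu$ by $\prod_{i\le m}(a_i^2-u^2)(a_i'^2-u'^2)$ and divides $\hat\mu$ by
$\prod_{i\le m}(c_i^2-u^2)(c_i'^2-u'^2)$. Apply \eqref{CD} to $\mu$ with $s_i=a_i^2$, $t_i=a_i'^2$.
Evaluate the determinant of \eqref{KC} by Andr\'eief's identity and Cauchy's formula
$$
\det\Big(\frac1{c_i^2-u_k^2}\Big)_{i,k=1}^m
=(-1)^{\binom m2}\frac{\Delta(c^2)\Delta(u^2)}{\prod_{i,k}(c_i^2-u_k^2)}.
$$
This gives
$$
J_n(a^+)=(-1)^mqq'\,J_N(a)\,J_m(\widehat{a^+}),\qquad
q=\prod_{i=1}^mp_i\prod_{1\le i<k\le m}\frac{a_i+a_k+1}{a_i+a_k}.
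$$
By \eqref{shift}, $(-1)^mqq'=\Pi(a^+)/\Pi(a)$. The sum of the parameters $a^+$ is $\sigma+m$, and they fill an open subset of the
strip. So, inserting \eqref{rho} and renaming $a^+$ as $a$, we have throughout the strip $m<\re\sigma<m+1$
\begin{equation}\label{Crho}
J_n(a)=\rho\,\frac{\Pi(a)}{\G(\sigma-m)}\,J_m(\hat a).
\end{equation}

Finally take $n=0$ in \eqref{Crho} and evaluate $J_N(\hat a)$ by \eqref{rho}. By \eqref{refl},
$$
1=\rho^2\,\frac{\Pi(a)\Pi(\hat a)}{\G(\sigma-N)\G(N+1-\sigma)}
=\rho^2\,\frac{[-1]^{(r-1)\sigma}}{[-1]^\sigma}=\rho^2 .
$$
With the sign found in Section 4, $\rho=(-1)^{\nu N(N+1)}$. This proves \eqref{C}.

\section{Balanced cases of the transformation rules}

Two more type I transformations are derived in \cite[Section 6]{SS}, each from its own elliptic counterpart.
Both have the balancing condition $\sigma=\sigma'=m+1$. The first one is
\begin{equation}\label{Cbal}
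J_n(a)=(-1)^{\nu(N-1)(N-2)}\,\Pi(a)\,J_m(\hat a),\qquad N=n+m,\quad r=2N+4,
\end{equation}
where $0<\re{a_\ell}<\frac12$. To prove it, apply \eqref{C} with $n+1$ in place of $n$ and $a_1-\epsilon$ in place of $a_1$, and let
$\epsilon\to0^+$. This is the device used in \cite{DM} for $m=0$. By \eqref{stir}, the corner moment in the determinant $J_{n+1}$ has the integrand
$2(-1)^{2\nu N}|u|^{-2-4\epsilon}(1+O(|u|^{-1}))$, and all the other integrands are $O(|u|^{-4})$.
Comparison with the integral over the plane with the measure $d^2u/\pi$ shows that the corner moment is
$(-1)^{2\nu N}\epsilon^{-1}+O(1)$. Hence $\epsilon J_{n+1}\to(-1)^{2\nu N}J_n(a)$.
On the other side $\epsilon/\G(1-\epsilon)\to1$, and \eqref{Cbal} follows.

For the second transformation let $r=n+m+2$ and $\nu=0$. For a pair $U$ on the contour put
$$
E_n(a,b;U)=\frac1{(n+1)!}\int|\Delta(u)|^2\prod_{j=1}^{n+1}w(u_j)\prod_{j=1}^nDu_j,\qquad
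\sum_{j=1}^{n+1}u_j=U .
$$
With $\alpha=\sum_\ell a_\ell$ and $\kappa=\frac{\alpha+\alpha'}{2(m+1)}$, we have
\begin{equation}\label{Abal}
E_n(a,b;U)=[-1]^\alpha\,\Pi(a,b)\,E_m\big(\kappa-a,\,1-\kappa-b;\,U+\alpha-(m+1)\kappa\big),
\end{equation}
provided that the parameters on both sides have positive $\re{\,\cdot\,}$.

Indeed, as a function of $U$, $E_n$ is the determinant of the functions $u^i(u^*)^jw(u)=O(|u|^{i+j-2n-2})$, $0\le i,j\le n$,
with convolution as the product. These functions are continuous, bounded and square integrable, and all but the corner one are integrable.
So $E_n$ is continuous, lies in $L^2$, and has the Fourier transform $\tau_{n+1}$. The same applies to $E_m$.
By analyticity we may assume that $\mathrm{Re}\,\kappa=\frac12$ and that the parameters are otherwise generic.
Formula \eqref{tw} is invariant under $z\to1/z$, $a\leftrightarrow b$, so it holds for all $|z|\ne1$. Under the balancing condition it reads
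$$
\tau_{n+1}(z)=[-1]^\alpha\,\Pi(a,b)\,[z]^{\alpha-(m+1)/2}\,\hat\tau_{m+1}(z).
$$
Here the power of $z$ is a unitary character. Fourier inversion, followed by the translation of the integration variables on the right by
$\kappa-\frac12$, gives \eqref{Abal}.

For $U=0$ this is the transformation of \cite{SS} with integer discrete variables. The half-integer version, which exists for
odd $n$, is the case $U=-(n+1)\delta$ after the translation \eqref{transl}.\footnote{In the notation of \cite{SS} the resulting
phase is $(-1)^{(r+1)(W+r/2)}$. It agrees with the printed phase for odd $m$ and is opposite to it for even $m$.
For $n=1$, $m=0$ our sign is confirmed by \eqref{Cbal}.}

\section{Conclusion}

Both conjectures of Derkachov and Manashov come down to the duality relation \eqref{B} between the solutions of
the hypergeometric equation and those of its adjoint. In the $A_n$ case the factor $1/\G(\sigma-m)$ and the loss of one
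integration are due to a single divergent moment at $z=1$. In the $C_n$ case the only further analytic input is Liouville's
theorem. The complex beta integrals of type I are the cases $m=0$ of \eqref{A}, \eqref{C}, \eqref{Cbal} and \eqref{Abal}.
The method depends on the determinantal form \eqref{Z}, and it does not cover the type II integrals considered in \cite{SS}.

\begin{thebibliography}{99}

\bibitem{AV} G. Akemann and G. Vernizzi, Characteristic polynomials of complex random matrix models,
Nucl. Phys. B {\bf 660} (2003), 532--556.

\bibitem{BPZ} F. Benini, D. S. Park and P. Zhao, Cluster algebras from dualities of 2d $\mathcal N=(2,2)$ quiver gauge
theories, arXiv:1406.2699.

\bibitem{BJ} F. Beukers and F. Jouhet, Duality relations for hypergeometric series,
Bull. London Math. Soc. {\bf 47} (2015), 343--358.

\bibitem{DM} S. E. Derkachov and A. N. Manashov, On complex gamma-function integrals,
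SIGMA {\bf 16} (2020), 003; arXiv:1908.01530.

\bibitem{FKY} R. Feng, A. Kuznetsov and F. Yang, A short proof of duality relations for hypergeometric functions,
J. Math. Anal. Appl. {\bf 443} (2016), 116--122.

\bibitem{GT} D. Garc\'ia-Garc\'ia and M. Tierz, Matrix models for classical groups and Toeplitz$\pm$Hankel minors with
applications to Chern--Simons theory and fermionic models, arXiv:1901.08922.

\bibitem{GGV} I. M. Gelfand, M. I. Graev and N. Ya. Vilenkin, {\em Generalized Functions}, Vol. 5,
Academic Press, 1966.

\bibitem{GLF} J. Gomis and B. Le Floch, M2-brane surface operators and gauge theory dualities in Toda,
arXiv:1407.1852.

\bibitem{Gus} R. A. Gustafson, Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras,
Trans. Amer. Math. Soc. {\bf 341} (1994), 69--119.

\bibitem{Kaj} Y. Kajihara, Euler transformation formula for multiple basic hypergeometric series of type $A$ and some
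applications, Adv. Math. {\bf 187} (2004), 53--97.

\bibitem{Ner} Yu. A. Neretin, Barnes--Ismagilov integrals and hypergeometric functions of the complex field,
SIGMA {\bf 16} (2020), 072; arXiv:1910.10686.

\bibitem{Rlim} E. M. Rains, Limits of elliptic hypergeometric integrals, Ramanujan J. {\bf 18} (2009), 257--306.

\bibitem{Rtrans} E. M. Rains, Transformations of elliptic hypergeometric integrals,
Ann. of Math. {\bf 171} (2010), 169--243.

\bibitem{RS} E. M. Rains and V. P. Spiridonov, Determinants of elliptic hypergeometric integrals,
Funct. Anal. Appl. {\bf 43} (2009), 297--311; arXiv:0712.4253.

\bibitem{Rem} R. Remmert, Wielandt's theorem about the $\Gamma$-function, Amer. Math. Monthly {\bf 103} (1996), 214--220.

\bibitem{SSend} G. A. Sarkissian and V. P. Spiridonov, The endless beta integrals, SIGMA {\bf 16} (2020), 074.

\bibitem{SS} G. A. Sarkissian and V. P. Spiridonov, Complex and rational hypergeometric functions on root systems,
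arXiv:2407.05348.

\end{thebibliography}

\end{document}
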